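\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the 1-covering property for neutral functional
differential equations with the exponential ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Novo, Obaya and Villarragut that
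omega-limit sets are copies of the base for stable nonautonomous neutral
functional differential equations with infinite delay which are monotone for
the exponential ordering. Two solutions in a minimal set are compared directly,
by sliding along a recurrent path of entire solutions, so that no theory of
semi-equilibria or of section maps is needed. The radius of the ball in the
original stability hypothesis lacks a factor depending on the ordering. We
supply this factor, and show by an example that the statement is false without
a correction.
\end{abstract}

\section{Introduction}\label{intro}
In a monotone system, stability tends to force bounded solutions to follow the
time variation of the equation. For strongly monotone periodic problems, results
of this type go back to Alikakos, Hess and Matano~\cite{AHM} and
Tak\'a\v{c}~\cite{TA}. Jiang and Zhao~\cite{JZ} proved that the omega-limit sets
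of a monotone and uniformly stable skew-product semiflow with a componentwise
separating property are 1-covers of the base. Their result was carried over to
functional differential equations (FDEs) with infinite delay by Novo, Obaya and
Sanz~\cite{NOS}, and to neutral equations (NFDEs) by Mu\~noz-Villarragut, Novo
and Obaya~\cite{MNO}. Cheban and Liu~\cite{CL} treat more general types of
recurrence.

The exponential ordering of Smith and Thieme~\cite{ST}, used for scalar NFDEs by
Krisztin and Wu~\cite{KW}, reaches equations which are not quasimonotone in the
usual sense. The 1-covering property for this ordering is the main theorem of
Novo, Obaya and Villarragut~\cite[Theorem~5.6]{NOV}. Later work, such
as~\cite{NOV2}, takes it as a starting point, and we know of no second proof.
The proof in~\cite{NOV} shows first that stable omega-limit sets are minimal, by
means of the continuity theorem for section maps in~\cite{NOS}. It then shows
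that the infima of the fibers form a continuous super-equilibrium, and applies
the theory of semicontinuous semi-equilibria and almost automorphic extensions
to obtain an auxiliary copy of the base. A continuation argument finally
identifies this copy with the given omega-limit set.

In this paper we dispense with the auxiliary copy and with all the steps that
lead to it. Given two points in the same fiber of a minimal set, we join both to
a common lower bound by segments. The solutions starting on this path form a
single uniformly continuous function of time and of the parameter, so Birkhoff's
theorem lets us replace the whole path by a recurrent one. On a recurrent path,
each component of an ordered pair of solutions either coincides or is uniformly
separated. We can then slide up one side of the path while staying below the
endpoint of the other, and the two endpoints must agree. Continuation along a
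segment and componentwise separation come from~\cite{JZ}, and the comparison is
in the spirit of the sliding method of Berestycki and Nirenberg~\cite{BN}. What
we add is the recurrent path and the direct comparison of its endpoints. No
result of~\cite{JZ}, \cite{NOS} or~\cite{NOV} is used. Besides the basic theory
of the initial value problem, we only quote the invertibility of the linear
neutral operator from~\cite{MNO}, which is trivial for FDEs.

One constant in the original statement has to be corrected. In~\cite{NOV},
stability is assumed in a ball which is meant to contain the infima of the
fibers, but the printed formula for its radius does not ensure this. We prove
the theorem for every ball with the intended property, and give a valid formula
for the radius. With the printed radius the statement is false, as we show by an
example. The applications in~\cite{NOV} and~\cite{NOV2} have stability in every
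ball, so this point does not affect them.

The paper is arranged as follows. Section~\ref{prelim} recalls what we need from
topological dynamics. Section~\ref{expon} introduces the equations and the
orderings, and proves monotonicity. Section~\ref{stab} passes from stability for
the order to stability for unordered pairs. The sliding argument and the main
theorem are in Section~\ref{copy}. Section~\ref{example}, which plays no part in
the proof, contains the example.

\section{Some preliminaries}\label{prelim}
A \emph{minimal set} of a continuous flow is a nonempty compact invariant set
with no proper subset of the same kind. By Birkhoff's theorem, every nonempty
compact invariant set contains one. A minimal set is the alpha-limit set and the
omega-limit set of each of its points, and its image under a continuous map
commuting with the flows is minimal (see Ellis~\cite{EL}).

Throughout, $(t,\w)\mapsto\w{\cdot}t$ is a minimal flow on a compact metric space
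$\Om$, and $\R^m$ has the maximum norm and the componentwise order. Matrices have
the induced norm. On $\Om\times C(\R,\R^m)$, with the compact-open topology, we
consider the \emph{translation flow}
\[(\w,z){\cdot}t=(\w{\cdot}t,z(t+\cdot))\,.\]
It is defined in the same way on triples $(\w,p,q)$, and on pairs $(\w,Z)$ with
$Z\in C(\R\times[-1,1],\R^m)$. If the functions involved are bounded and
uniformly continuous, the orbit is relatively compact by the Arzel\`a--Ascoli
theorem, and the points of its closure have the same bound and modulus of
continuity.

\section{Exponential ordering}\label{expon}
We keep the labels of the hypotheses in~\cite{NOV}. Let $BU$ be the space of
bounded and uniformly continuous maps $(-\infty,0]\to\R^m$ with the supremum
norm, and $B_k$ its closed ball of radius $k$ about $0$. The compact-open
topology is given by the metric
\[\di(x,y)=\sum_{n\ge1}2^{-n}\frac{\n{x-y}_n}{1+\n{x-y}_n}\,,\qquad
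\n{x}_n=\sup_{-n\le s\le0}\n{x(s)}\,.\]
Relative compactness of trajectories, omega-limit sets and continuity of
equilibria refer to $\di$. We write $z_t(s)=z(t+s)$ for $s\le0$, and reserve the
subscripts $i,j$ for components. Consider
\begin{equation}\label{eq}
\frac{d}{dt}Dz_t=F(\w{\cdot}t,z_t)\,,\qquad\w\in\Om\,,
\end{equation}
where $F\colon\Om\times BU\to\R^m$ satisfies
\begin{itemize}
\item[(F1)] $F$ is continuous, and locally Lipschitz in its second variable, for
the norm;
\item[(F2)] $F$ is bounded on each $\Om\times B_k$;
\item[(F3)] $F$ is continuous on each $\Om\times B_k$ when $B_k$ has the metric
$\di$.
\end{itemize}
For a matrix $\mu$ of finite Borel measures on $(-\infty,0]$, put
$(\mu*z)(t)=\int_{-\infty}^0[d\mu(s)]\,z(t+s)$. Conditions (D1)--(D3), in the
normalized form assumed in~\cite[Theorem~5.6]{NOV}, say that
\[Dx=x(0)-(\nu*x)(0)\]
for such a matrix $\nu$ with no atom at $0$. We also fix a matrix $A=[a_{ij}]$
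with $a_{ij}\ge0$ for $i\ne j$, so that $e^{At}\ge0$ for $t\ge0$. The other
conditions on $D$ and $A$ are:
\begin{itemize}
\item[(D4)] there is a continuous function $\alpha(t)$, tending to $0$ as
$t\to\infty$, such that the solutions of $Dx_t=0$, $t\ge0$, with $x_0\in BU$
satisfy $\n{x(t)}\le\alpha(t)\n{x_0}_\infty$;
\item[(D5)] the entries of $\nu$ are positive measures;
\item[(D7)] $ADx=DAx$ for $x\in BU$;
\item[(A1)] the spectrum of $A$ lies in the open left half-plane.
\end{itemize}
Let $\wh Dx=x-\nu*x$. Under (D1)--(D4), $\wh D$ is an isomorphism of $BU$, and
$\wh D^{-1}h=\wh\mu*h$ for a matrix $\wh\mu$ of finite Borel measures
(see~\cite[Section~3]{MNO}, in particular Theorem~3.8). Condition (D6)
of~\cite{NOV}, the positivity of $\wh\mu$, will not be used.

For $0<r\le\infty$, the \emph{exponential ordering} is defined as follows:
$x\le_Ay$ if $w=y-x$ satisfies
\[w\ge0\qquad\text{and}\qquad w(t)\ge e^{A(t-s)}w(s)\quad\text{for }-r<s\le t\le0\,.\]
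This relation is closed for $\di$. We assume the quasimonotone condition
\begin{itemize}
\item[(F4)] $F(\w,y)-F(\w,x)\ge A(Dy-Dx)$ whenever $x\le_Ay$ and $\w\in\Om$.
\end{itemize}
Until the end of Section~\ref{copy}, (F1)--(F4) hold and we are in one of three
cases:
\begin{center}
\begin{tabular}{ll}
Case I: & $\nu=0$ and $r<\infty$;\\
Case II: & $\nu=0$, $r=\infty$ and (A1);\\
Case III: & (D1)--(D5), (D7), $r=\infty$ and (A1).
\end{tabular}
\end{center}

The basic theory~\cite{HMN,WW,WU} provides, for each $(\w,x)\in\Om\times BU$, a
unique maximal solution $z(\cdot,\w,x)$ of~\eqref{eq} with $z_0=x$, which depends
continuously on parameters. Its segments $u(t,\w,x)=z_t$ define the local
skew-product semiflow $(t,\w,x)\mapsto(\w{\cdot}t,u(t,\w,x))$. An \emph{entire
solution over} $\w$ is a bounded and uniformly continuous function which
satisfies~\eqref{eq} on $\R$.

\begin{lema}\label{reg}
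\begin{itemize}
\item[\rm(i)] If $x\in BU$ and $h=\wh Dx$ is Lipschitz, then
$\Lip x\le\n{\wh D^{-1}}\Lip h$ and $x'=\wh\mu*h'$ a.e.
\item[\rm(ii)] A solution with Lipschitz initial value $x$ which is bounded by
$k$ on $(-\infty,T]$ has there a Lipschitz constant depending only on $k$ and
$\Lip x$. If $\nu=0$, it has one on $[0,T]$ depending only on $k$, whatever $x$
is.
\item[\rm(iii)] An entire solution over $\w$ is $C^1$, and
$z'(t)=\int_{-\infty}^0[d\wh\mu(s)]\,F(\w{\cdot}(t+s),z_{t+s})$.
\item[\rm(iv)] Let $z^n$ solve~\eqref{eq} over $\w_n$ on an interval, with a
common bound and modulus of continuity. If $\w_n\to\w$ and $z^n\to z$ locally
uniformly, then $z$ solves~\eqref{eq} over $\w$ on that interval.
\end{itemize}
\end{lema}

\begin{proof}
For (i), apply $\wh D^{-1}$ to the increments of $h$ and use Fubini's theorem.
For a solution, $z-\nu*z$ has derivative $F(\w{\cdot}t,z_t)$ wherever the equation
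holds, so (ii) and (iii) follow from (i) and (F2). For (iv), pass to the limit in
the integrated equation by (F2), (F3) and dominated convergence.
\end{proof}

Put $Lx=x'-Ax$. If $x\in BU$ is Lipschitz on $(-r,0]$, then
\begin{equation}\label{voc}
x(t)=e^{A(t+r)}x(-r)+\int_{-r}^te^{A(t-s)}Lx(s)\,ds\,,\qquad -r<t\le0\,,
\end{equation}
where, by (A1), the first term is absent if $r=\infty$. Thus $x\ge_A0$ if and only
if $Lx\ge0$ a.e.\ on $(-r,0]$ and $x\ge0$ on $(-\infty,-r]$, an empty set if
$r=\infty$. We use~\eqref{voc} to define $|x|_A\in BU$ by
\begin{equation}\label{modulus}
L|x|_A=|Lx|\ \text{ a.e.\ on }(-r,0]\,,\qquad |x|_A=|x|\ \text{ on }(-\infty,-r]\,,
\end{equation}
with absolute values taken componentwise. Then $-|x|_A\le_Ax\le_A|x|_A$, and
$|x|_A$ is Lipschitz if $x$ is. This is a form of the infimum constructed
in~\cite[Section~4]{NOV}. Finally, (D7) gives
\begin{equation}\label{identity}
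Lw(t)=(\nu*Lw)(t)+\Big(\frac{d}{dt}Dw_t-ADw_t\Big)
\end{equation}
for almost every $t$ if $w$ is bounded and Lipschitz, and for every $t$ if $w$ is
also $C^1$. For $\nu=0$ this is just the definition of $L$.

Monotonicity follows by the usual perturbation of the equation, as
in~\cite{ST,NOV}.

\begin{prop}\label{monotone}
Let $x\le_Ay$, with $x$ and $y$ Lipschitz in Case~{\rm III}. Then
$u(t,\w,x)\le_Au(t,\w,y)$ as long as both are defined.
\end{prop}

\begin{proof}
Let both be defined on $[0,T]$. For small $\ep>0$, let $z^\ep$ be the solution on
$[0,T]$ with initial value $y$ when $\ep$ is added to each component of $F$. Put
$w=z^\ep-z(\cdot,\w,x)$ and $g(t)=\frac{d}{dt}Dw_t-ADw_t$. Then $g$ is continuous,
and by (F4) all its components are at least $\ep$ whenever $w_t\ge_A0$, in
particular at $t=0$.

Conversely, if $g\ge0$ on $[0,t]$, then $Lw\ge0$ a.e.\ on $[0,t]$, and hence
$w_t\ge_A0$. This is clear if $\nu=0$. In Case~III, the negative part $v$ of $Lw$
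is bounded, vanishes a.e.\ on $(-\infty,0]$, and satisfies $v\le\nu*v$ a.e.\ on
$[0,t]$ by~\eqref{identity} and (D5). Choosing $\eta>0$ with
$\n{\nu([-\eta,0])}<1$, we get $v=0$ a.e.\ on $[0,t]$ in steps of length $\eta$.

Therefore there is no first time at which a component of $g$ vanishes, and
$w_t\ge_A0$ on $[0,T]$. Let $\ep\to0$.
\end{proof}

\section{Stability of minimal sets}\label{stab}
\begin{defi}
The forward orbit of $(\w,x)$ is \emph{uniformly stable for $\le_A$ in bounded
sets} if for all $k,\ep>0$ there is a $\delta>0$ with the following property: if
$s\ge0$ and $y\in B_k$ is comparable with $u(s,\w,x)$ for $\le_A$ and at
$\di$-distance at most $\delta$ from it, then
$\di(u(t+s,\w,x),u(t,\w{\cdot}s,y))\le\ep$ for all $t\ge0$.
\end{defi}

Fix $(\w_0,x_0)\in\Om\times BU$ with relatively compact forward orbit, where $x_0$
is Lipschitz in Cases~II and~III, and let $K$ be its omega-limit set. The solution
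$z^*=z(\cdot,\w_0,x_0)$ is bounded, and uniformly continuous by Lemma~\ref{reg}.
Hence the omega-limit set of $(\w_0,z^*)$ for the translation flow is compact and
consists of entire solutions, and $K$ is its image under $(\w,p)\mapsto(\w,p_0)$.
We fix a minimal subset $\M$ of it.

The next result compares points which need not be ordered. The device of adding a
fixed perturbation along an orbit is taken from~\cite[Proposition~4.4]{NOV}.

\begin{prop}\label{unordered}
Assume that, for some $(\bar\w,\bar p)\in\M$, the forward orbit of
$(\bar\w,\bar p_0)$ is uniformly stable for $\le_A$ in bounded sets. Let
$(\w_n,p^n)\in\M$, and suppose that either $(\w_n,q^n)\in\M$ for all $n$, or
$(\w_n,q^n)=(\w_0,z^*){\cdot}t_n$ with $t_n\to\infty$. If $\di(p^n_0,q^n_0)\to0$,
then $\sup_{t\ge0}\n{p^n(t)-q^n(t)}\to0$.
\end{prop}

\begin{proof}
For large $n$, the functions $v^n=q^n_0-p^n_0$ are uniformly bounded, and
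uniformly Lipschitz on $(-r,0]$. By (F3), $F$ is uniformly continuous on the
closure of the forward orbit of $(\w_0,x_0)$. So for each fixed $s<0$, and $n$
large,
\[(\wh Dv^n)'(s)=F(\w_n{\cdot}s,q^n_s)-F(\w_n{\cdot}s,p^n_s)\longrightarrow0\,.\]
Thus $Lv^n\to0$ boundedly a.e.\ on $(-r,0]$; in Case~III we use
Lemma~\ref{reg}(i) and dominated convergence. By~\eqref{voc} and~\eqref{modulus},
the functions $h^n=|v^n|_A\ge_A0$ are uniformly bounded and $\di(h^n,0)\to0$.

Let $\ep>0$. By stability, for each sufficiently large $n$ and all $s\ge0$, the two
solutions starting at $(\bar\w{\cdot}s,\bar p_s\pm h^n)$ stay within $\ep$ of
$\bar p(s+\cdot)$ on $[0,\infty)$. Keep $n$ fixed, and let $s$ run through a
sequence for which $(\bar\w,\bar p){\cdot}s\to(\w_n,p^n)$. By
Lemma~\ref{reg}(ii) and (iv), along a subsequence these solutions converge to the
ones starting at $(\w_n,p^n_0\pm h^n)$, which therefore stay within $\ep$ of $p^n$
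on $[0,\infty)$. Since $p^n_0-h^n\le_Aq^n_0\le_Ap^n_0+h^n$,
Proposition~\ref{monotone} places $q^n$ between them.
\end{proof}

\section{Topological structure of omega-limit sets}\label{copy}
We keep the notation of Section~\ref{stab}. Given $k_0>0$, put
\begin{equation}\label{radius}
\ell=\n{\wh D^{-1}}\sup_{\Om\times B_{k_0}}\n{F}\,,\qquad
\wh k_0=\kappa_A\Big(k_0+\frac{\ell}{\n{A}}\Big)\,,
\end{equation}
where $\kappa_A=\n{A}\,\n{A^{-1}}$ in Cases~II and~III, and
$\kappa_A=\max_{0\le t\le r}\big(\n{e^{At}}+\n{A}\,\n{\int_0^te^{As}ds}\big)$ in
Case~I. Note that $\kappa_A\ge1$, with equality when $A$ is a negative multiple of
the identity. If $A=0$ we take $B_{\wh k_0}=BU$. In this section we assume that
$K\subset\Om\times B_{k_0}$, and add two hypotheses.
\begin{itemize}
\item[(F5)] For $\w\in\Om$ and Lipschitz $x\in B_{\wh k_0}$, the forward orbit of
$(\w,x)$ is relatively compact and uniformly stable for $\le_A$ in bounded sets.
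\item[(F6)] Let $(\w,x)$ and $(\w,y)$ have backward orbits, with $x\le_Ay$. Suppose
that, for some $J\subset\{1,\dots,m\}$, $x_i=y_i$ for $i\notin J$, and
$x_i(s)<y_i(s)$ for $i\in J$ and all $s\le0$. Then
$F_i(\w,y)-F_i(\w,x)>(A(Dy-Dx))_i$ for $i\in J$.
\end{itemize}
Apart from $\wh k_0\ge k_0$, the next lemma is all that we use about the radius.

\begin{lema}\label{lower}
If $(\w,x),(\w,y)\in K$, there is a Lipschitz $b\in B_{\wh k_0}$ with $b\le_Ax$ and
$b\le_Ay$.
\end{lema}

\begin{proof}
By Lemma~\ref{reg}(i), $\Lip x$ and $\Lip y$ are at most $\ell$. The function
$b=\frac12(x+y-|x-y|_A)$ is a Lipschitz lower bound of both. On $(-\infty,-r]$ it
equals $\min(x,y)$, which is bounded by $k_0$. On $(-r,0]$ we have
$Lb=\min(Lx,Ly)$, which is bounded by $\ell+\n{A}k_0$. Now use~\eqref{voc},
$e^{As}\ge0$ and, if $r=\infty$, $\int_0^\infty e^{As}ds=-A^{-1}$.
\end{proof}

For entire solutions $p,q$ over the same point, write $p\preceq q$ if
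$p_t\le_Aq_t$ for all $t\in\R$. In all three cases this means that $q-p\ge0$ and
$L(q-p)\ge0$ on $\R$, so the cases need no longer be distinguished.

\begin{lema}\label{separation}
Let $p\preceq q$ be entire solutions over $\w$ such that $(\w,p,q)$ lies in a
minimal set, and let $w=q-p$. For each $i$, either $w_i\equiv0$, or
$\inf_\R w_i>0$ and $\inf_\R(Lw)_i>0$.
\end{lema}

\begin{proof}
Let $\mathcal N$ be the minimal set. All its points give ordered pairs of entire
solutions, and we let $(\w,p,q)$ range over it. From $w\ge0$ and $Lw\ge0$ we get
$w_i'\ge a_{ii}w_i$. Hence, if $w_i(t)=0$ for some point of $\mathcal N$ and some
$t$, then $w_i=0$ on $(-\infty,t]$. It follows that $w_i\equiv0$ throughout the
alpha-limit set of that point, which is $\mathcal N$.

Let $J$ be the set of the remaining indices. Then (F6) applies, with this $J$, at
every point of $\mathcal N$. For $i\in J$, the functions $w_i(0)$ and
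$(F(\w,q_0)-F(\w,p_0)-ADw_0)_i$ are continuous and positive on $\mathcal N$, so they
have positive minima. By~\eqref{identity} and $\nu*Lw\ge0$, the second one is at
most $(Lw)_i(0)$. The invariance of $\mathcal N$ gives the bounds for all $t$.
\end{proof}

We come to the sliding argument.

\begin{prop}\label{sliding}
If $(\w,p),(\w,q)\in\M$, then the omega-limit set of $(\w,p,q)$ contains a point of
the form $(\wt\w,y,y)$.
\end{prop}

\begin{proof}
Let $b$ be the lower bound of $p_0$ and $q_0$ given by Lemma~\ref{lower}. For
$0\le\lambda\le1$, put
\[z^{\lambda}=z(\cdot,\w,b+\lambda(p_0-b))\,,\qquad
z^{-\lambda}=z(\cdot,\w,b+\lambda(q_0-b))\,.\]
The initial values are Lipschitz and lie in $B_{\wh k_0}$, and each of them is
comparable with all those having a nearby parameter. By (F5) and Lemma~\ref{reg},
each $z^\lambda$ is bounded and Lipschitz, and $\lambda\mapsto z^\lambda$ is
continuous on $[-1,1]$ for the supremum norm on $\R$. So
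$Z(t,\lambda)=z^\lambda(t)$ is bounded and uniformly continuous. Choose
$(\wt\w,Y)$ in a minimal subset of the omega-limit set of $(\w,Z)$, and put
$y^\lambda=Y(\cdot,\lambda)$. These functions have the following properties.
\begin{itemize}
\item[(a)] They are entire solutions over $\wt\w$, and $y^\lambda$ and $Ly^\lambda$
depend continuously on $\lambda$ for the supremum norm on $\R$. For $Ly^\lambda$,
use Lemma~\ref{reg}(iii) and the uniform continuity of $F$ on compact subsets of
$\Om\times B_k$.
\item[(b)] $y^\lambda\preceq y^\mu$ and $y^{-\lambda}\preceq y^{-\mu}$ for
$0\le\lambda\le\mu\le1$, by Proposition~\ref{monotone}.
\item[(c)] Each triple $(\wt\w,y^\lambda,y^\mu)$ lies in a minimal set, since
$(\wt\w,Y)$ does.
\item[(d)] $(\wt\w,y^1,y^{-1})$ lies in the omega-limit set of $(\w,p,q)$. In
particular $(\wt\w,y^1)$ and $(\wt\w,y^{-1})$ have dense orbits in $\M$, so that
$\sup_\R y^1_i=\sup_\R y^{-1}_i$ for every $i$.
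\end{itemize}
It suffices to prove that $y^1\preceq y^{-1}$, since symmetry then gives
$y^1=y^{-1}$.

As $y^0\preceq y^{-1}$, there is a largest $\lambda\in[0,1]$ with
$y^\lambda\preceq y^{-1}$. Suppose that $\lambda<1$. Put $w^\mu=y^{-1}-y^\mu$ for
$\mu\in[\lambda,1]$, and $J=\{i\mid w_i^\lambda\not\equiv0\}$.

If $i\in J$, then Lemma~\ref{separation} and (a) show that $w^\mu_i>0$ and
$(Lw^\mu)_i>0$ on $\R$ for all $\mu$ close to $\lambda$.

If $i\notin J$, then $\sup y_i^\lambda=\sup y_i^{-1}=\sup y_i^1$. So
$y_i^1-y_i^\lambda$ cannot have a positive infimum, and Lemma~\ref{separation},
applied to $y^\lambda\preceq y^1$, gives $y_i^\lambda=y_i^1$. By (b),
$w_i^\mu\equiv0$ for all $\mu\in[\lambda,1]$. This holds for every index outside
$J$, and therefore
\[(Lw^\mu)_i=-\sum_{j\in J}a_{ij}\,w_j^\mu\,.\]
At $\mu=\lambda$ the left side is nonnegative, while $a_{ij}\ge0$ and
$w_j^\lambda>0$. Hence these $a_{ij}$ vanish, and $(Lw^\mu)_i\equiv0$ for all
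$\mu\in[\lambda,1]$.

Thus $y^\mu\preceq y^{-1}$ for some $\mu>\lambda$, a contradiction.
\end{proof}

\begin{teor}\label{main}
Assume {\rm(F1)--(F6)} in any of Cases~{\rm I}, {\rm II} and~{\rm III}. Let
$(\w_0,x_0)\in\Om\times BU$ have a relatively compact forward orbit with
omega-limit set $K\subset\Om\times B_{k_0}$, and let $x_0$ be Lipschitz in
Cases~{\rm II} and~{\rm III}. Then there is a continuous map $c\colon\Om\to BU$,
with $u(t,\w,c(\w))=c(\w{\cdot}t)$ for all $\w\in\Om$ and $t\ge0$, such that
\[K=\{(\w,c(\w))\mid\w\in\Om\}\qquad\text{and}\qquad
\lim_{t\to\infty}\di(u(t,\w_0,x_0),c(\w_0{\cdot}t))=0\,.\]
The same holds if $\wh k_0$ is replaced in {\rm(F5)} by any radius, not less than
$k_0$, for which the conclusion of Lemma~{\rm\ref{lower}} is true.
\end{teor}

\begin{proof}
For $(\w,p)\in\M$, the function $p_0$ is Lipschitz and lies in $B_{k_0}$. So (F5)
allows us to use Proposition~\ref{unordered}.

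Let $(\w,p),(\w,q)\in\M$. The alpha-limit set of $(\w,p,q)$ is nonempty, closed and
invariant. Applying Proposition~\ref{sliding} to one of its points, we see that it
contains some $(\wt\w,y,y)$. Hence $\di(p_{s_n},q_{s_n})\to0$ for a sequence
$s_n\to-\infty$. By Proposition~\ref{unordered},
$\sup_{t\ge s_n}\n{p(t)-q(t)}\to0$, that is, $p=q$.

The projection $\M\to\Om$ is thus injective. It is onto because $\Om$ is minimal,
so it is a homeomorphism. Write its inverse as $\w\mapsto(\w,p^\w)$, and put
$c(\w)=p^\w_0$. Then $c$ is continuous, and $u(t,\w,c(\w))=c(\w{\cdot}t)$ by the
invariance of $\M$.

Finally, take $t_n\to\infty$ such that $(\w_0,z^*){\cdot}t_n$ converges to a point
of $\M$. The continuity of $c$ gives $\di(z^*_{t_n},c(\w_0{\cdot}t_n))\to0$. By
Proposition~\ref{unordered}, $z^*(t)-p^{\w_0}(t)\to0$ as $t\to\infty$. Hence
$\di(z^*_t,c(\w_0{\cdot}t))\to0$, and $K$ is the graph of $c$.
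\end{proof}

\begin{nota}
Theorem~5.6 of~\cite{NOV} also assumes (D6), that $x_0\in B_{k_0}$, and that the
orbit of $(\w_0,x_0)$ is itself uniformly stable. None of these has been used.

The radius printed in~\cite[(5.1)]{NOV} is~\eqref{radius} without the factor
$\kappa_A$, and with the supremum taken over $\Om\times\wh DB_{k_0}$. The proof
there rests on the assertion, in~\cite[Theorem~5.5]{NOV}, that the resulting ball
contains a Lipschitz lower bound of each fiber of $K$. Whenever that assertion
holds, the last sentence of Theorem~\ref{main} gives the result with the printed
radius.
\end{nota}

\section{An example concerning the radius}\label{example}
We show that the factor $\kappa_A$ cannot be omitted. The example has $\nu=0$, so
that (D1)--(D7) hold and the radius printed in~\cite{NOV} is exactly
$k_0+\ell/\n{A}$. It serves for all three cases.

\begin{prop}
Let $\Om=\R/\mathbb Z$, $m=20$ and $\nu=0$. There are $F$, $A$ and $k_0>0$ such
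that
\begin{itemize}
\item[\rm(i)] {\rm(A1)}, {\rm(F1)--(F4)} and {\rm(F6)} hold, both for $r=2$ and
for $r=\infty$;
\item[\rm(ii)] all forward orbits starting in the ball of radius $k_0+\ell/\n{A}$
are relatively compact and uniformly stable for $\le_A$ in bounded sets;
\item[\rm(iii)] there is an entire solution $z\not\equiv0$, bounded by $k_0$, with
$z(t+1)=-z(t)$.
\end{itemize}
In particular, the omega-limit set of this solution is a double cover of $\Om$.
\end{prop}

\begin{proof}
With $\sigma=6+\ii\pi$, put
\[\gamma=\int_{-2}^0\Big(1+\frac s2\Big)e^{\sigma s}\,ds
=\frac1\sigma-\frac{1-e^{-2\sigma}}{2\sigma^2}\ne0\,,\qquad k_0=\frac{2}{|\gamma|}\,.\]

\emph{Step 1: a periodic ordinary equation.} Write the points of $\R^{10}$ as
$y=(\zeta,P)$, with $\zeta\in\mathbb C^2$ and $P$ a real symmetric $3\times3$ matrix.
Let $\Pi$ be the coordinate projection onto the $\zeta_1$-plane, and $C$ the disk
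$|\zeta_1|\le k_0+1$ in that plane. Let $e_1=(1,0,0)^T$ and $E=e_1e_1^T$. For
Euclidean unit vectors $\theta\in\R^3$, put
\[y^\theta(t)=\big(e^{\ii\pi t}(\theta_1,\theta_2+\ii\theta_3),\
\theta\theta^T-E\big)\,.\]
The graphs of these functions form a compact set $S\subset\Om\times\R^{10}$. They
solve the system, defined near $S$,
\begin{equation}\label{local}
\zeta'=(\ii\pi-6)\,\zeta+6\,e^{\ii\pi t}(\vartheta_1,\vartheta_2+\ii\vartheta_3)\,,
\qquad P'=0\,,
\end{equation}
where, near $(t,y^\theta(t))$, $\vartheta=\vartheta(P)$ is the unit eigenvector of
$P+E$ close to $\theta$. We construct a smooth, compactly supported field $f$ on
$\Om\times\R^{10}$ which agrees with~\eqref{local} near $S$, and such that each
solution of $y'=f(t,y)$ starting in $C$, at any time, is asymptotic to some
$y^\theta$.

Take a smooth even function $\phi$ supported in $[-1/8,1/8]$, with $\phi(0)>0$ and
$|\phi'|\le1/2$. Define $v_0\in\R$, $v=(v_1,v_2,v_3)$ and $n\in\R^3$ by
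\[e^{-\ii\pi t}\zeta=(v_1+\ii v_0,\,v_2+\ii v_3)\,,\qquad
n=v+\phi(|v|)\,(0,\cos\pi t,\sin\pi t)\,.\]
For each $t$, the map $\zeta\mapsto(v_0,n)$ is a diffeomorphism, and it changes sign
when $t$ increases by $1$. Let $\chi$ be smooth, equal to $0$ on $[0,1/4]$ and to $1$
on $[1/2,\infty)$. For $n\ne0$, put $\rho=|n|$ and $\theta=n/\rho$, and consider
\begin{equation}\label{global}
v_0'=-6v_0\,,\qquad n'=6(\theta-n)\,,\qquad
P'=6(1-\rho)\chi'(\rho)(\theta\theta^T-E)\,.
\end{equation}
This system is invariant under the change of sign, so it is $1$-periodic in the
variable $y$. Along its solutions $\rho'=6(1-\rho)$, while $\theta$ and
$P-\chi(\rho)(\theta\theta^T-E)$ are constant.

On $C$ we have $P=0$ and $n=(v_1,\phi(v_1)\cos\pi t,\phi(v_1)\sin\pi t)$. So $\rho$
is bounded away from $0$, and either $\theta=\pm e_1$ or $\rho<1/4$. The solutions
starting in $C$ therefore satisfy $P=\chi(\rho)(\theta\theta^T-E)$, remain in a
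compact subset of $\{n\ne0\}$, and are asymptotic to $y^\theta$. Near $S$ they have
$n=v$ and $P+E=\theta\theta^T$, and at such points the fields~\eqref{local}
and~\eqref{global} coincide. We obtain $f$, without altering these solutions, by
patching the two fields with a cutoff near $S$, and cutting off near $n=0$ and at
infinity.

\emph{Step 2: a monotone extension.} We double the variables, using the
decomposition function of Yang and Ozay~\cite{YO} (see also~\cite{ADC}). For
$a,b\in\R^{10}$, let $T_j$ be the operation of taking the maximum over
$y_j\in[b_j,a_j]$ if $b_j\le a_j$, and the minimum over $y_j\in[a_j,b_j]$ otherwise.
Put
\[H^0_i(t,a,b)=T_1\cdots T_{10}\,\big(f_i(t,y)+6y_i\big)\,,\qquad
H(t,a,b)=H^0(t,a,b)+\Pi(a-b)\,.\]
Each $T_j$ preserves inequalities and commutes with the addition of terms
independent of $y_j$, and its value increases with $a_j$ and decreases with $b_j$.
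So $H^0$ and $H$ are Lipschitz, nondecreasing in $a$ and nonincreasing in $b$. They
depend only on the values of $f$ in the box spanned by $a$ and $b$. The system
\begin{equation}\label{double}
a'=-6a+H(t,a,b)\,,\qquad b'=-6b+H(t,b,a)
\end{equation}
reduces to $y'=f(t,y)$ on the diagonal.

Consider a thin tube about a solution $(y^\theta,y^\theta)$. By~\eqref{local}, in
this tube the matrix parts $a_P,b_P$ of a solution are constant, and the other
coordinates $U\in\R^8$ satisfy
\[U'=-6U+BU+Q(t,a_P,b_P)\,,\]
where $B$ is a constant matrix with $\n{B}\le\pi+2<6$, and $Q$ is Lipschitz. While
two solutions stay in the tube, their distance is thus at most a fixed multiple of
its initial value. Consequently, a solution which enters a sufficiently thinner open
tube stays well inside the first one, and is bounded and uniformly stable in the
sense of Lyapunov. By Step~1, continuous dependence and the compactness of
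$\Om\times C$, there is a $\delta>0$ such that this applies to every solution
of~\eqref{double} which starts, at any time, within $\delta$ of
$\{(y,y)\mid y\in C\}$.

\emph{Step 3: the delay equation.} Fix $0<\ep<\min\{|\gamma|/2,\,\delta/(k_0+1)\}$.
For $x=(\xi,\eta)\in BU$, with $\xi$ and $\eta$ taking values in $\R^{10}$, define
the linear maps
\begin{gather*}
I_0=\int_{-2}^0e^{6s}\,\Pi\xi(s)\,ds\,,\qquad
I_1=\int_{-2}^0\Big(1+\frac s2\Big)e^{6s}\,\Pi\xi(s)\,ds\,,\\
a=I_1+\ep\,\xi(0)\,,\qquad b=I_1-\ep\,\eta(0)\,.
\end{gather*}
Evaluating them at $(\xi_t,\eta_t)$, let $F$ be the right side of
\begin{equation}\label{fde}
\begin{aligned}
\xi'&=-6\xi+\ep^{-1}\big(-\Pi\xi+\tfrac12I_0+H(t,a,b)\big)\,,\\
\eta'&=-6\eta+\ep^{-1}\big(\Pi\xi-\tfrac12I_0-H(t,b,a)\big)\,.
\end{aligned}
\end{equation}
It is Lipschitz and has finite delay, so (F1)--(F3) hold. Since
$I_1'=\Pi\xi-6I_1-\frac12I_0$, the pair $(\xi,\eta)$ solves~\eqref{fde} exactly when
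$(a,b)$ solves~\eqref{double}. The choice $\xi=-\eta=y^{e_1}/(\gamma+\ep)$, in the
complex $\zeta_1$-plane, gives $a=b=y^{e_1}$ and proves (iii).

Choose $\beta\ge\max\{\ell,\,7+\ep^{-1}\}$, and define
\[A(\xi,\eta)=\big(-\beta\xi,\ \ep^{-1}\Pi\xi-6\,\Pi\eta-\beta(\eta-\Pi\eta)\big)\,.\]
This matrix is triangular, with negative diagonal and nonnegative off-diagonal
entries, and $\ell/\n{A}\le1$. Let $x\le_A\bar x$, for $r=2$ or $r=\infty$, and let
$\Delta$ denote increments from $x$ to $\bar x$. Then $L\Delta x\ge0$ on $(-2,0)$ in
the sense of distributions, so
$\ep\,(e^{6s}\Pi\Delta\eta)'\ge e^{6s}\Pi\Delta\xi$. Integrating, we get
\[0\le\Delta I_1\le\Delta I_0\le\ep\,\Pi\Delta\eta(0)\,,\]
whence $\Delta a\ge0\ge\Delta b$. Using the monotonicity of $H^0$ and the identity
$a-b=\ep(\xi(0)+\eta(0))$, we deduce from~\eqref{fde} that
\[\Delta F-A\,\Delta x(0)\ge\big(\Delta\xi(0),\ \tfrac12\Delta\eta(0)\big)\,.\]
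This gives (F4) and (F6), and proves (i).

Finally, if $x\in B_{k_0+1}$, then $I_1\in C$, and $a$ and $b$ are within $\delta$ of
$I_1$. So the corresponding solution of~\eqref{double} is bounded and uniformly
stable. The first equation in~\eqref{fde} is linear in $\xi$, with forcing term
$\ep^{-1}H(t,a,b)$, and its damping dominates its delayed term, because
$\n{I_0}\le\frac16\n{\Pi\xi_t}_2$. Hence $\xi$ is bounded by a constant times the sum
of the supremum norms of the forcing term and of its initial value on $[-2,0]$. The
same estimate holds for differences of solutions, from any initial time. As
$\eta=(a-b)/\ep-\xi$, the solution of~\eqref{fde} is bounded, and uniformly stable
under all perturbations which are small on $[-2,0]$. Together with
Lemma~\ref{reg}(ii), this proves (ii).
\end{proof}

\end{document}
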